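\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Med}{Med}

\begin{document}

\title[Limit theorems in deterministic systems]{A dichotomy for limit theorems in deterministic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the linear statistics for which all free probability preserving actions of a countably infinite amenable group have the same distributional limit theorems. For any sequence of such statistics, scalar or functional, exactly one of the following holds:

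- every free action simulates every stationary random field;

- no action of finite entropy simulates Gaussian white noise.

\noindent For weighted sums the two cases are separated by an explicit spectral condition. It follows that every free action carries a function satisfying the classical CLT along any given F\o lner sequence, and that every stationary self-similar random tempered distribution is a scaling limit of every free $\Z^d$ action.
\end{abstract}

\maketitle

\section{Introduction}

Burton and Denker proved in \cite{BD} that every aperiodic probability preserving system $(X,\B,m,T)$ carries a function $f$ for which
\[
\frac1{b_n}\sum_{k=0}^{n-1}f\circ T^k
\]
is asymptotically standard normal, for a suitable sequence $b_n$. Voln\'y \cite{Vo} obtained the invariance principle with $b_n=\sqrt n$. Lacey \cite{La} obtained, in the sense of finite dimensional distributions, a class of self-similar processes with a spectral representation. By a theorem of Thouvenot and Weiss \cite{TW} any law on $\R$ can appear in place of the normal one; see \cite{AW} for positive functions.

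Our starting point is the work of Kosloff and Voln\'y \cite{KV2,KV3}, who ask which processes a given system can \textbf{simulate}. They show that every ergodic aperiodic system simulates the $\alpha$-stable L\'evy motions which are symmetric or have $\alpha<1$. They also constructed functions satisfying a local limit theorem \cite{KV1} and an almost sure invariance principle \cite{KV4}.

Each of these results says that a certain limit theorem reveals nothing about the dynamics. This suggests a classification problem: for which ways of summing the observations does \emph{every} system reproduce \emph{every} limit theorem? One may sum over intervals, balls or squares, against test functions or against arbitrary weights. Constructions for intervals rely on the fact that bounded coboundaries have bounded sums. This is no longer available in general. Already for cubes in $\Z^3$, the boundary is much larger than the normalization in the CLT.

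We solve the classification problem for all countably infinite amenable groups.
\begin{itemize}
\item We give a necessary and sufficient condition under which every free action simulates every stationary field. When it fails, the simulation of white noise requires infinite entropy.
\item For weighted sums we put the condition in spectral form. On $\Z^d$ it says that the Fourier transforms of the weights tend to $0$ in $L^2$ of some measure equivalent to Lebesgue measure.
\end{itemize}
Our conclusions are distributional, and the functions we construct are merely measurable. In this generality they cannot be taken integrable; see Subsection \ref{sub:sharp}.

\subsection{Definitions and statement of the theorems}

Throughout, $G$ is a countably infinite amenable group with identity $e$. Nonempty finite sets $F_n\subset G$ form a \textbf{F\o lner sequence} if $|gF_n\triangle F_n|=o(|F_n|)$ for all $g\in G$. An \textbf{action} $T=(T^g)_{g\in G}$ is a measure preserving action on a standard probability space $(X,\B,m)$. It is \textbf{free} if $m(T^gx=x)=0$ for all $g\ne e$. A free $\Z$ action is thus an invertible aperiodic system. Ergodicity is never assumed. The \textbf{entropy} of $T$ is
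\[
h(T):=\sup_{\varphi}\lim_{n\to\infty}\frac1{|F_n|}H\big((\varphi\circ T^g)_{g\in F_n}\big),
\]
where $\varphi$ ranges over measurable functions with finitely many values and $H$ is Shannon entropy. The limit exists and is the same for all F\o lner sequences \cite{OW2,KL}.

A \textbf{field} is a random element of $\R^G$. A field, or a tuple of fields, is \textbf{stationary} if its law is invariant under the shifts $(\theta^hx)_g:=x_{gh}$. \textbf{White noise} is a field $\gamma$ of i.i.d.\ standard normal variables. A measurable $f:X\to\R$ gives the stationary field $f^T:=(f\circ T^g)_{g\in G}$, whose law we denote by $\nu_f$. We write $\|Z\|_0:=\E\min(1,|Z|)$, which metrizes convergence in probability.

A \textbf{gauge} is a sequence $p=(p_n)_{n\geq1}$ of seminorms on $\R^G$, each depending on finitely many coordinates. It records which statistics are observed, and to what accuracy. For instance, on $\Z$ the CLT and the functional CLT correspond to
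\[
p_n(x)=\frac{|x_0+\dots+x_{n-1}|}{\sqrt n}\quad\text{and}\quad p_n(x)=\max_{k<n}\frac{|x_0+\dots+x_{k}|}{\sqrt n}.
\]
We want to reproduce the joint laws of these statistics at different scales and starting points. A \textbf{sequence of windows} is any sequence of nonempty finite sets $\Lambda_N\subset\{N,N+1,\dots\}\times G$. For laws $\nu,\mu$ on $\R^G$ put
\[
D_N(\nu,\mu):=\inf\ \max_{(n,h)\in\Lambda_N}\big\|p_n\big(\theta^h(\zeta-\xi)\big)\big\|_0,
\]
where the infimum is over all couplings of $\zeta\sim\nu$ and $\xi\sim\mu$, stationary or not.

\begin{definition*}
The action $T$ \textbf{simulates} a stationary field $\xi\sim\mu$ \textbf{along} $p$ if for every sequence of windows there is a measurable $f:X\to\R$ with $D_N(\nu_f,\mu)\to0$.
\end{definition*}

The windows $\Lambda_N=\{(N,e)\}$ already transfer limit theorems. Indeed, let $\Psi_n$ be maps from $\R^G$ to a Polish metric space with $\dist(\Psi_n(x),\Psi_n(y))\le p_n(x-y)$. If $\Psi_n(\xi)$ converges in distribution, then $\Psi_n(f^T)$ has the same limit, by \cite[Theorem 3.1]{Bi}. Any centering can be included in $\Psi_n$.

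\begin{definition*}
A gauge $p$ is \textbf{macroscopic} if for every $\delta>0$ there is a stationary pair $(\gamma,\eta)$, with $\gamma$ a white noise, such that
\begin{equation}\label{eq:macro}
\E(\eta_e-\gamma_e)^2\le\delta\quad\text{and}\quad\limsup_{n\to\infty}\|p_n(\eta)\|_0\le\delta.
\end{equation}
\end{definition*}

In words, a small stationary perturbation hides white noise from $p$.

\begin{theorem}\label{thm:main}
For every gauge $p$ the following are equivalent.
\begin{itemize}
\item[(a)] $p$ is macroscopic.
\item[(b)] Every free action of $G$ simulates every stationary field along $p$.
\item[(c)] Some action of $G$ of finite entropy simulates white noise along $p$.
\end{itemize}
When they hold, for any free action, stationary field and sequence of windows, the functions $f$ as in \textup{(b)} are dense for convergence in measure.
\end{theorem}

No moment, mixing or ergodicity assumption is made on the field in (b). Condition (c) cannot be weakened to allow infinite entropy, since white noise is simulated by its own shift.

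Call $a\in\ell^2(G)$ \textbf{cyclic} if its left translates $\delta_g*a$ span a dense subspace of $\ell^2(G)$.

\begin{theorem}\label{thm:weights}
Let $w_n:G\to\R$ be finitely supported. The gauge $p_n(x)=|\sum_gw_n(g)x_g|$ is macroscopic if and only if
\begin{equation}\label{eq:cyclic}
\|a*w_n\|_2\to0\quad\text{for some cyclic }a\in\ell^2(G).
\end{equation}
For abelian $G$ this means that $\int_{\widehat G}|\widehat w_n|^2\rho\to0$ for some integrable function $\rho$ which is positive Haar almost everywhere.
\end{theorem}

For abelian $G$ it is therefore sufficient that $\widehat w_n\to0$ almost everywhere, as one sees by taking $\rho=(1+\sup_n|\widehat w_n|^2)^{-1}$. It is necessary that $\widehat w_n\to0$ in measure.

We give three applications. The first extends the limit laws of \cite{BD,Vo,KV2,TW} to amenable groups and to general sets of summation. Write $S_Ff:=\sum_{g\in F}f\circ T^g$.

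\begin{corollary}\label{cor:sets}
Let $F_n\subset G$ be finite and $b_n>0$. If $|gF_n\triangle F_n|=o(b_n^2)$ for every $g\in G$, then $p_n(x)=b_n^{-1}|\sum_{g\in F_n}x_g|$ is macroscopic. In particular, the following hold in every free action.
\begin{itemize}
\item[(a)] If $(F_n)$ is F\o lner, there is $f$ with $|F_n|^{-1/2}S_{F_n}f\Rightarrow\mathcal N(0,1)$.
\item[(b)] If $|F_n|\to\infty$ and $Y$ is strictly $\alpha$-stable with $\alpha<2$, there is $f$ with $|F_n|^{-1/\alpha}S_{F_n}f\Rightarrow Y$.
\item[(c)] If $|F_n|\to\infty$ and $Y$ is any random variable, there is $f$ with $|F_n|^{-1}S_{F_n}f\Rightarrow Y$.
\end{itemize}
\end{corollary}

A random tempered distribution $\Phi$ on $\R^d$ is \textbf{stationary and $\kappa$-self-similar} \cite{Do} if $\Phi(\varphi((\cdot-t)/\lambda))$ has the law of $\lambda^\kappa\Phi(\varphi)$ for all real Schwartz functions $\varphi$, all $t\in\R^d$ and all $\lambda>0$. Examples are Gaussian and strictly stable noises and, for $d\ge3$, the Gaussian free field. By linearity, statements about the law of $\Phi(\varphi)$ for all $\varphi$ are also statements about joint laws.

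\begin{corollary}\label{cor:fields}
Let $T$ be a free $\Z^d$ action, $\Phi$ a random tempered distribution and $\kappa\in\R$. There exists $f$ such that
\[
n^{-\kappa}\sum_{k\in\Z^d}\varphi(k/n)\,f\circ T^k\Rightarrow\Phi(\varphi)\quad\text{for all }\varphi\in C_c^\infty(\R^d)
\]
if and only if $\Phi$ is stationary and $\kappa$-self-similar.
\end{corollary}

\begin{corollary}\label{cor:boxes}
Let $G=\Z^d$ and $b_n\to\infty$. The gauge $p_n(x)=b_n^{-1}\max_R|\sum_{k\in R}x_k|$, where $R$ ranges over the boxes in $[0,n)^d$, is macroscopic. In particular, let $Y$ be a c\`adl\`ag process with stationary increments which is self-similar of index $\kappa>0$. Then every free $\Z$ action carries a function $f$ such that $n^{-\kappa}\sum_{0\le k<[nt]}f\circ T^k$ converges in distribution to $Y$ in $D[0,1]$ with the $J_1$ topology.
\end{corollary}

This includes the skewed L\'evy motions with $1<\alpha<2$, which were left open in \cite{KV3}.

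\subsection{Strategy of the proof of Theorem \ref{thm:main}}

Off a set of small probability, any stationary field is a multiple of the difference of two dependent white noises. So under (a), a small perturbation turns any field into one which looks like the target at all large scales. The perturbation spoils a range of intermediate scales. We mix many perturbations whose spoiled ranges are disjoint, copy the result into the given action, and iterate. The iteration is patterned on Ornstein's proof of Sinai's factor theorem (see \cite{OW2}).

For the converse, a simulation with finite entropy shows that a certain convex set, enlarged by a small ball and a subspace of small dimension, has Gaussian measure at least exponential in the dimension. A small ball inequality and the Borsuk--Ulam theorem then place a Gaussian vector near the convex set itself. The nearest point yields the field $\eta$ in \eqref{eq:macro}.

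\subsection*{Notation}
The symbol $\Rightarrow$ denotes convergence in distribution. We write $|\cdot|$ for cardinality and for the Euclidean norm, and $\log$ for the logarithm to base $\ee$. Convolution is $(a*b)(g)=\sum_{kl=g}a(k)b(l)$, and $\delta_g$ is the unit mass at $g$. We set $(M_ax)_g:=\sum_ka(k)x_{kg}$, so that $M_aM_b=M_{b*a}$. We often use that $\|\cdot\|_0$ is subadditive and that $\|cZ\|_0\le c\|Z\|_0$ for $c\ge1$.

\section{Construction of the function}\label{sec:construction}

In this section we prove that (a) implies (b). Fix a macroscopic gauge $p$, a sequence of windows, a free action $T$ and a stationary law $\mu$. Write $\LL_N(\nu):=D_N(\nu,\mu)$. For stationary laws let $\bar d(\nu,\nu')$ be the infimum of $\|\zeta_e-\zeta'_e\|_0$ over the \emph{stationary} couplings of $\zeta\sim\nu$ and $\zeta'\sim\nu'$.

By gluing couplings, $D_N$ satisfies the triangle inequality. By mixing couplings, $\LL_N$ and $\bar d(\nu,\cdot)$ are convex. By Skorohod's representation theorem, $\LL_N$ is weakly continuous. Finally, each $p_n(x)$ is bounded by a multiple of a finite sum of the $|x_g|$. Hence there are constants $C_N$ such that for all stationary laws,
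\begin{equation}\label{eq:lip}
|\LL_N(\nu)-\LL_N(\nu')|\le D_N(\nu,\nu')\le C_N\,\bar d(\nu,\nu').
\end{equation}

\subsection{A copying lemma}

The next lemma is of a standard type and plays the role of \cite[Proposition 2]{KV1}. We use the Ornstein--Weiss theorem \cite{OW1}: off an invariant null set, the orbit relation of $T$ is an increasing union of Borel equivalence relations $\mathcal R_i$ with finite classes.

\begin{lemma}\label{lem:copy}
Let $f:X\to\R$ be measurable and let $\nu$ be a stationary law with $\bar d(\nu_f,\nu)<\eps$. There are measurable $\varphi_k:X\to\R$ such that $\|\varphi_k-f\|_0<\eps$ and $\nu_{\varphi_k}\to\nu$ weakly.
\end{lemma}

\begin{proof}
For measurable $\varphi:X\to\R$ let $\lambda_\varphi$ be the law of $(f^T,\varphi^T)$. Let $\mathcal C$ be the weak closure of the set of all $\lambda_\varphi$. It suffices to show that $\mathcal C$ contains every stationary coupling $\lambda$ of $\nu_f$ and $\nu$.

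Let $r_i(x)$ be a Borel choice of a representative of the $\mathcal R_i$ class of $x$. By freeness there is a unique $c_i(x)\in G$ with $x=T^{c_i(x)}r_i(x)$. For finite $K\subset G$ let $X_{i,K}$ be the set of $x$ which are $\mathcal R_i$ equivalent to $T^gx$ for all $g\in K$. Then $m(X_{i,K})\to1$ as $i\to\infty$, and
\begin{equation}\label{eq:tower}
r_i(T^gx)=r_i(x),\quad c_i(T^gx)=gc_i(x)\qquad(x\in X_{i,K},\ g\in K).
\end{equation}

We first show that $\mathcal C$ is convex. As $m$ has no atoms, there are independent uniform variables $\psi_j:X\to\{0,1\}$, $j\ge1$. They tend to $1/2$ weakly in $L^2(m)$. For fixed $i$, so do the functions
\[
\psi_j\circ r_i=\sum_g1_{[c_i=g]}\,\psi_j\circ T^{g^{-1}}.
\]
Given $\varphi_0,\varphi_1$, let $\varphi(x):=\varphi_{\psi_j(r_i(x))}(x)$. By \eqref{eq:tower}, for $x\in X_{i,K}$ the same index is used at all the points $T^gx$, $g\in K$. Testing against bounded continuous functions of the coordinates in $K$, and letting first $j\to\infty$ and then $i\to\infty$, we get $\frac12(\lambda_{\varphi_0}+\lambda_{\varphi_1})\in\mathcal C$. Since $\mathcal C$ is closed, it is convex.

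Now let $\lambda^x$ be the conditional law, under $\lambda$, of the second field given that the first equals $f^T(x)$. By stationarity, $\lambda^{T^gx}=\theta^g_*\lambda^x$ almost everywhere. Choose a Borel map $\Psi:X\times[0,1]\to\R^G$ such that $\Psi(x,\cdot)$ has law $\lambda^x$ under Lebesgue measure, and put
\[
\varphi_{i,u}(x):=\Psi(r_i(x),u)_{c_i(x)}.
\]
For $x\in X_{i,K}$, the vector $(\varphi_{i,u}(T^gx))_{g\in K}$ is the restriction to $K$ of $\theta^{c_i(x)}\Psi(r_i(x),u)$. As a function of $u$, the latter has law $\lambda^x$ for almost every $x$. Therefore $\int_0^1\lambda_{\varphi_{i,u}}\,du\to\lambda$ weakly. These averages lie in the closed convex set $\mathcal C$, by the Hahn--Banach theorem. Hence $\lambda\in\mathcal C$.
\end{proof}

\subsection{Target distributions}

In the next two lemmas it is essential that $N^*$ does not depend on the member of the tight family.

\begin{lemma}\label{lem:correct}
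Let $\mathcal T$ be a tight family of stationary laws and $\delta>0$. There is $N^*$ such that for every $\nu\in\mathcal T$ some stationary law $\nu'$ satisfies $\bar d(\nu,\nu')<\delta$ and $\LL_N(\nu')<\delta$ for all $N>N^*$.
\end{lemma}

\begin{proof}
Let $\zeta\sim\nu$ and $\xi\sim\mu$ be independent. Choose $R$ such that $\P(|\zeta_e-\xi_e|>R)<\delta/4$ for all $\nu\in\mathcal T$. Let $\phi$ be the standard normal density. Choose $\sigma\ge1$ such that
\[
\int\min(\phi(t),\phi(t-s))\,dt>1-\delta/4\quad\text{whenever }|s|\le R/\sigma.
\]
By \eqref{eq:macro} there are $N^*$ and a law $\lambda$ of a stationary pair $(\gamma,\eta)$, with $\gamma$ a white noise, such that
\[
\|\eta_e-\gamma_e\|_0<\frac{\delta}{4\sigma}\quad\text{and}\quad\|p_n(\eta)\|_0<\frac\delta{4\sigma}\quad(n>N^*).
\]
None of these choices depends on $\nu$.

Put $s_g:=(\zeta_g-\xi_g)/\sigma$. Take a white noise $\gamma$ and i.i.d.\ uniform variables $U_g\in[0,1]$, independent of each other and of $(\zeta,\xi)$. Form the reflection coupling
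\[
\gamma'_g:=\begin{cases}\gamma_g-s_g,&U_g\phi(\gamma_g)\le\phi(\gamma_g-s_g),\\-\gamma_g,&\text{otherwise.}\end{cases}
\]
Given $(\zeta,\xi)$, the $\gamma'_g$ are independent with density
\[
\min(\phi(t),\phi(t+s_g))+(\phi(t)-\phi(t+s_g))_+=\phi(t).
\]
Thus $\gamma'$ is a white noise. By the choice of $R$ and $\sigma$,
\[
\P\big(\zeta_e-\xi_e\ne\sigma(\gamma_e-\gamma'_e)\big)<\delta/2.
\]
Given $(\zeta,\xi,\gamma,\gamma')$, draw $\eta$ and $\eta'$ independently, from the conditional laws of $\lambda$ given $\gamma$ and given $\gamma'$ respectively. These conditional laws are almost surely equivariant, so the six fields are jointly stationary. Both $(\gamma,\eta)$ and $(\gamma',\eta')$ have law $\lambda$.

Let $\nu'$ be the law of $\zeta':=\xi+\sigma(\eta-\eta')$. Then $\|\zeta'_e-\zeta_e\|_0<\delta/2+2\cdot\delta/4=\delta$. Also $\|p_n(\theta^h(\zeta'-\xi))\|_0<\delta/2$ for all $n>N^*$ and $h\in G$.
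\end{proof}

\begin{lemma}\label{lem:splice}
Let $\mathcal T$ be a tight family of stationary laws and $\eps>0$. There is $N^*$ such that for every $\nu\in\mathcal T$ some stationary law $\nu'$ satisfies $\bar d(\nu,\nu')<\eps$,
\[
\LL_N(\nu')\le\LL_N(\nu)+\eps\ \text{ for all }N,\qquad\LL_N(\nu')\le\eps\ \text{ for }N>N^*.
\]
\end{lemma}

\begin{proof}
Fix an integer $r>2/\eps$ and define $0=N_0<N_1<\dots<N_r=:N^*$ as follows. Given $N_{i-1}$, choose $0<\delta_i\le\eps/2$ with $C_N\delta_i\le\eps/2$ for all $N\le N_{i-1}$. Then let $N_i>N_{i-1}$ be given by Lemma \ref{lem:correct} for $\mathcal T$ and $\delta_i$.

For $\nu\in\mathcal T$ let $\nu^{(1)},\dots,\nu^{(r)}$ be the corresponding laws, and let $\nu'$ be their average. If $N\le N_{i-1}$, then $\LL_N(\nu^{(i)})\le\LL_N(\nu)+\eps/2$ by \eqref{eq:lip}. If $N>N_i$, then $\LL_N(\nu^{(i)})\le\eps/2$. For each $N$ at most one index $i$ falls under neither case, and $\LL_N\le1$. All three assertions now follow by convexity.
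\end{proof}

\subsection{Construction of the function}

\begin{proposition}\label{prop:construct}
For every measurable $f_0:X\to\R$ and $\eps>0$ there is a measurable $f$ with $\|f-f_0\|_0\le\eps$ and $\LL_N(\nu_f)\to0$.
\end{proposition}

\begin{proof}
Put $\eps_j:=2^{-j}\eps$. We construct functions $f_j$ and stationary laws $\nu_j$, $j\ge1$, such that
\begin{gather}
\bar d(\nu_{f_{j-1}},\nu_j)<\eps_j,\qquad\limsup_{N\to\infty}\LL_N(\nu_j)\le\eps_j,\label{eq:ind1}\\
\|f_j-f_{j-1}\|_0<\eps_j,\qquad\LL_N(\nu_{j+1})\le\LL_N(\nu_j)+\eps_j\ \text{ for all }N.\label{eq:ind2}
\end{gather}
Lemma \ref{lem:correct} gives $\nu_1$. Suppose that $f_{j-1}$ and $\nu_j$ satisfy \eqref{eq:ind1}. Lemma \ref{lem:copy} gives $\varphi_k$ with $\|\varphi_k-f_{j-1}\|_0<\eps_j$ and $\nu_{\varphi_k}\to\nu_j$. The family $\{\nu_{\varphi_k}\}$ is tight. Let $N^*$ be given by Lemma \ref{lem:splice} for this family and $\eps_{j+1}$. Only now we choose $f_j:=\varphi_k$, with $k$ so large that
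\[
\LL_N(\nu_{f_j})\le\LL_N(\nu_j)+\eps_{j+1}\quad\text{for all }N\le N^*.
\]
Let $\nu_{j+1}$ be the law which Lemma \ref{lem:splice} assigns to $\nu_{f_j}$. Then \eqref{eq:ind1} holds for $j+1$. Moreover $\LL_N(\nu_{j+1})$ is at most $\LL_N(\nu_j)+2\eps_{j+1}$ when $N\le N^*$, and at most $\eps_{j+1}$ when $N>N^*$. This proves \eqref{eq:ind2}.

The $f_j$ converge in measure to a function $f$ with $\|f-f_0\|_0\le\eps$. By \eqref{eq:lip}, \eqref{eq:ind1} and \eqref{eq:ind2}, for all $N$ and $j$,
\[
\LL_N(\nu_f)=\lim_{i\to\infty}\LL_N(\nu_i)\le\LL_N(\nu_j)+2\eps_j.
\]
Hence $\limsup_N\LL_N(\nu_f)\le3\eps_j$ for every $j$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Proposition \ref{prop:construct} shows that (a) implies (b), and it gives the density statement. Applying (b) to a Bernoulli shift on two symbols gives (c). It remains to prove that (c) implies (a).

\subsection{Choice of the windows}

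\begin{lemma}\label{lem:windows}
Suppose that $p$ is not macroscopic. There are $\delta\in(0,1)$, a sequence of windows $\Lambda_N$, probability measures $\Pi_N$ on $\Lambda_N$ and a F\o lner sequence $(L_N)$ with the following properties.
\begin{itemize}
\item[(a)] For $t=(n,h)\in\Lambda_N$, the seminorm $p_n\circ\theta^h$ depends only on the coordinates in $L_N$. We write $C_t:=\{x\in\R^{L_N}:p_n(\theta^hx)\le\delta\}$.
\item[(b)] Let $\gamma$ be a standard Gaussian vector in $\R^{L_N}$. No Borel map $\eta:\R^{L_N}\to\R^{L_N}$ satisfies both
\[
\E|\eta(\gamma)-\gamma|^2\le\delta|L_N|\quad\text{and}\quad\E\,\Pi_N\{t:\eta(\gamma)\notin C_t\}\le\delta.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Choose $\delta\in(0,1)$ so that no pair satisfies \eqref{eq:macro} with $2\delta$ in place of $\delta$. Let $\mathcal J$ be the set of laws of stationary pairs $(\gamma,\eta)$ with $\gamma$ a white noise and $\E(\eta_e-\gamma_e)^2\le2\delta$. It is convex and weakly compact, and each $\|p_n(\eta)\|_0$ is a continuous affine function on it.

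Fix $N$. By compactness there is $M$ such that $\max_{N\le n\le M}\|p_n(\eta)\|_0>2\delta$ on all of $\mathcal J$. Separate the image of $\mathcal J$ in $\R^{M-N+1}$ from $(-\infty,2\delta]^{M-N+1}$ by a hyperplane. This gives a probability vector $\pi$ with
\begin{equation}\label{eq:sep}
\sum_{n=N}^M\pi_n\|p_n(\eta)\|_0>2\delta\quad\text{on all of }\mathcal J.
\end{equation}
Let $E\ni e$ be a finite set containing the coordinates on which $p_N,\dots,p_M$ depend. Let $(K_i)$ be a F\o lner sequence, the same for all $N$. We take
\[
\Lambda_N:=\{N,\dots,M\}\times K_i,\quad\Pi_N:=\pi\times\text{uniform},\quad L_N:=EK_i,
\]
where $i\ge N$ is so large that $|EK_i\setminus K_i|\le|K_i|/N$. Then (a) holds and $(L_N)$ is F\o lner.

We claim that (b) also holds once $i$ is large. Suppose that it fails for infinitely many $i$. For each of them extend $\gamma$ to a white noise on $G$, and extend $\eta(\gamma)$ to a field $\eta$ which equals $\gamma$ off $EK_i$. Let $\lambda_i$ be the law of $(\theta^h\gamma,\theta^h\eta)$, where $h$ is uniform in $K_i$ and independent of $\gamma$. Under $\lambda_i$,
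\[
\E(\eta_g-\gamma_g)^2\le\frac{\delta|EK_i|}{|K_i|}\le2\delta\ \text{ for all }g,\qquad\sum_{n=N}^M\pi_n\|p_n(\eta)\|_0\le\delta+\delta.
\]
The $\lambda_i$ are thus tight. By the F\o lner property their limit points are stationary. Such a limit point belongs to $\mathcal J$ and violates \eqref{eq:sep}.
\end{proof}

\subsection{A finite dimensional statement}

In this subsection $\gamma$ is a standard Gaussian vector in $\R^\ell$. The Gaussian estimates which we use are collected in the Appendix.

\begin{proposition}\label{prop:convex}
For every $\delta\in(0,1)$ and $h_0>0$ there are $\eps>0$ and $\ell_0$ such that the following holds for $\ell\ge\ell_0$. Let $(C_t)$ be a finite family of nonempty closed convex symmetric subsets of $\R^\ell$, and let $\Pi$ be a probability measure on the indices. Suppose that $x,y$ are random vectors, defined on the same space as $\gamma$, such that
\begin{itemize}
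\item[(i)] $y$ takes finitely many values and $H(y)\le h_0\ell$;
\item[(ii)] $\P(|x_i-y_i|>\eps)\le\eps$ for every coordinate $i$;
\item[(iii)] $\P(\gamma-x\notin\eps C_t)\le\eps$ for every $t$.
\end{itemize}
Then there is a continuous map $\eta:\R^\ell\to\R^\ell$ with
\[
\E|\eta(\gamma)-\gamma|^2\le\delta\ell\quad\text{and}\quad\E\,\Pi\{t:\eta(\gamma)\notin C_t\}\le\delta.
\]
\end{proposition}

There is no bound on the number of sets $C_t$. The first step of the proof reduces this number to $O(\ell)$, by the sample compression argument known from learning theory and random convex programming \cite{FW,CC}.

\begin{proof}
Choose an integer $A\ge2$ with $\ee A\,\ee^{-\delta A/32}\le1/2$. Put
\[
\beta:=\frac{\sqrt\delta}{18},\qquad\beta':=\frac{\beta^2}{4\log(3/\beta)},\qquad D:=2^{A+3}\ee^{2h_0}.
\]
Choose $\eps>0$ so small that
\begin{equation}\label{eq:eps}
\eps\le\frac{\delta}{128},\qquad\eps\le\frac{\beta'}8,\qquad\Big(\frac{2\eps}{\beta}\Big)^{\beta^2/4}<\frac1D.
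\end{equation}

\emph{Step 1: sampling.} Let $s:=A\ell$. Draw $t_1,\dots,t_s$ independently from $\Pi$, and independently of $(\gamma,x,y)$. For $J\subset\{1,\dots,s\}$ let $C_J:=\bigcap_{j\in J}C_{t_j}$, with $C_\emptyset=\R^\ell$. Let $\eta_J$ be the nearest point map onto $C_J$. Call $J$ \emph{large} if $|J|\ge(1-\delta/8)s$. Call $z\in\R^\ell$ \emph{bad} if $\Pi\{t:\eta_J(z)\notin C_t\}>\delta/2$ for some large $J$.

We claim that a fixed $z$ is bad with probability at most $2^{-\ell}$. First, every $J$ has a subset $J'$ with $|J'|\le\ell$ and $\eta_{J'}(z)=\eta_J(z)$. This is clear if $z\in C_J$. Otherwise the open ball with center $z$ and radius $\dist(z,C_J)$ misses $C_J$. By Helly's theorem, some $\ell+1$ or fewer sets among this ball and the $C_{t_j}$, $j\in J$, have empty intersection. The ball is one of them, since every $C_t$ contains $0$. The others give $J'$.

Now fix $J'$ with $|J'|\le\ell$ and condition on $(t_j)_{j\in J'}$. Suppose that $\Pi\{t:\eta_{J'}(z)\notin C_t\}>\delta/2$. The number of $j\notin J'$ with $\eta_{J'}(z)\notin C_{t_j}$ is then binomial with mean at least $\delta s/4$. If $\eta_{J'}(z)=\eta_J(z)$ for a large $J$, this number is at most $\delta s/8$. By Chernoff's bound that has probability at most $\ee^{-\delta s/32}$. There are at most $(\ee A)^\ell$ choices of $J'$, and the claim follows.

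By Fubini's theorem, Markov's inequality and (iii), the following two properties of the sample hold with probabilities at least $3/4$ and $1/2$ respectively:
\begin{itemize}
\item the set of bad points has Gaussian measure at most $4\cdot2^{-\ell}$;
\item the expected number of $j$ with $\gamma-x\notin\eps C_{t_j}$ is at most $2\eps s$.
\end{itemize}
Fix a sample with both properties. When $\ell$ is large, the first gives
\begin{equation}\label{eq:general}
\E\,\Pi\{t:\eta_J(\gamma)\notin C_t\}\le\delta\quad\text{for every large }J.
\end{equation}

\emph{Step 2: counting.} Consider the random sets
\[
\mathbf I:=\{i:|x_i-y_i|>\eps\},\qquad\mathbf J:=\{j:\gamma-x\in\eps C_{t_j}\}.
\]
By \eqref{eq:eps} and Markov's inequality, each of the events ``$|\mathbf I|>\beta'\ell$'' and ``$\mathbf J$ is not large'' has probability at most $1/8$. By (i) and Markov's inequality, the values of $y$ of probability at least $\ee^{-2h_0\ell}$ carry at least half of the mass. So with probability at least $1/4$ we have that $|\mathbf I|\le\beta'\ell$, that $\mathbf J$ is large, and that $(y,\mathbf I,\mathbf J)$ is one of at most $\ee^{2h_0\ell}2^{\ell+s}$ triples. One such triple $(y^0,I,J)$ has probability at least $D^{-\ell}$.

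Let $V:=\R^I$, a coordinate subspace, and let
\[
Q:=\{z:\dist(z,C_J+V)\le\sqrt\ell\}.
\]
This is a closed convex symmetric set. When $(y,\mathbf I,\mathbf J)=(y^0,I,J)$, we have $\gamma-y^0=(\gamma-x)+(x-y)\in\eps Q$. Anderson's inequality (G1) therefore gives
\begin{equation}\label{eq:smallball}
\P(\gamma\in\eps Q)\ge D^{-\ell}.
\end{equation}

\emph{Step 3: from small probability to small distance.} The set $\beta Q$ contains the centered ball of radius $\beta\sqrt\ell$. If $\P(\gamma\in\beta Q)\le1/2$, then (G2) gives $\P(\gamma\in\eps Q)\le(2\eps/\beta)^{\beta^2\ell/4}$. This contradicts \eqref{eq:eps} and \eqref{eq:smallball}. Hence $\P(\gamma\in\beta Q)>1/2$. As $\beta C_J\subset C_J$, it follows that $\Med\dist(\gamma,C_J+V)\le\beta\sqrt\ell$.

Lemma \ref{lem:BU} now gives $\Med\dist(\gamma,C_J)\le9\beta\sqrt\ell$. By the concentration inequality (G3),
\[
\E|\eta_J(\gamma)-\gamma|^2=\E\dist(\gamma,C_J)^2\le162\beta^2\ell+8\le\delta\ell
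\]
for large $\ell$. In view of \eqref{eq:general}, we can take $\eta=\eta_J$.
\end{proof}

\subsection{Concluding the proof of Theorem \ref{thm:main}}

Suppose that an action $T$ of finite entropy simulates white noise along $p$, and that $p$ is not macroscopic. Take $\delta,\Lambda_N,\Pi_N,L_N$ and the sets $C_t$ from Lemma \ref{lem:windows}. Let $f$ be a simulating function for these windows. Let $\eps$ be given by Proposition \ref{prop:convex} for $\delta$ and $h_0=h(T)+1$. Choose a Borel function $q:\R\to\R$ with finitely many values such that $m(|f-q\circ f|>\eps)\le\eps$.

Put $x:=(f\circ T^g)_{g\in L_N}$ and $y:=(q(x_g))_{g\in L_N}$. Then (ii) holds. Since $(L_N)$ is F\o lner, $|L_N|\to\infty$ and (i) holds for large $N$. By the choice of $f$, for large $N$ we can couple $x$ with $\gamma$ so that
\[
\P\big(p_n(\theta^h(\gamma-x))>\eps\delta\big)\le\eps\quad\text{for all }(n,h)\in\Lambda_N.
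\]
This is (iii). The map provided by Proposition \ref{prop:convex} contradicts Lemma \ref{lem:windows}(b). \qed

\section{Proof of Theorem \ref{thm:weights}}

Assume \eqref{eq:cyclic} and let $\delta>0$. As $a$ is cyclic, there is a finitely supported $b$ with $\|b*a-\delta_e\|_2^2\le\delta$. Put $\eta:=M_{b*a}\gamma$, where the series converge in $L^2$. Then $\E(\eta_e-\gamma_e)^2\le\delta$ and
\[
\E\,p_n(\eta)^2=\|b*a*w_n\|_2^2\le\|b\|_1^2\,\|a*w_n\|_2^2\to0.
\]
So $p$ is macroscopic.

For abelian $G$, Wiener's theorem says that $a$ is cyclic if and only if $\widehat a\ne0$ almost everywhere. Given $a$, take $\rho=|\widehat a|^2$. Given $\rho$, the formula $\widehat a(t)=\min(\rho(t),\rho(-t))^{1/2}$ defines a real cyclic $a$. Plancherel's theorem now proves the last sentence of Theorem \ref{thm:weights}.

In the rest of this section we assume that $p$ is macroscopic and prove \eqref{eq:cyclic}.

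\subsection{The translates of the weights are close to a small subspace}

\begin{lemma}\label{lem:width}
For every $c\in(0,1)$ there is $N$ with the following property. Let $M\ge N$, and let $E$ be the union of the supports of $w_N,\dots,w_M$. Let $K$ be a nonempty finite set with $|EK|\le2|K|$. Then some subspace $V\subset\ell^2(G)$ with $\dim V\le c|K|$ satisfies
\[
\dist(w_n*\delta_h,V)\le c\quad\text{for all }N\le n\le M,\ h\in K.
\]
\end{lemma}

\begin{proof}
Let $\eps:=c/300$, and take $(\gamma,\eta)$ as in \eqref{eq:macro} with $\delta=\eps^2$. Choose $N$ such that $\P(p_n(\eta)>\eps)\le1/16$ for all $n\ge N$. Note that $|\langle w_n*\delta_h,\eta\rangle|=p_n(\theta^h\eta)$.

Suppose that the conclusion fails for some $M$ and $K$. Put $k:=\lfloor c|K|\rfloor+1$, so that $|EK|\le2k/c$. From now on all vectors are restricted to $EK$. As in the construction of Auerbach bases, choose $v_1,\dots,v_k$ among the vectors $w_n*\delta_h$ so as to span a parallelepiped of maximal volume. No subspace of dimension less than $k$ is within distance $c$ of all the $w_n*\delta_h$. Hence the volume is positive. By maximality, each $v_j$ is at distance more than $c$ from the span of the others.

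Let $W$ be the span of the $v_j$ and $P$ the orthogonal projection onto $W$. The dual basis $u_1,\dots,u_k$ of $W$ satisfies
\[
|u_j|<1/c\quad\text{and}\quad P\eta=\sum_j\langle v_j,\eta\rangle u_j.
\]
The map $z\mapsto\sum_jz_ju_j$ has squared Hilbert--Schmidt norm less than $k/c^2$. So at most $k/4$ of its singular values exceed $2/c$. Thus there is a subspace $W_0\subset W$ with $\dim W_0\le k/4$ and
\[
\dist\Big(\sum_jz_ju_j,\,W_0\Big)\le\frac2c|z|\quad\text{for all }z\in\R^k.
\]

Let $\mathbf J:=\{j:|\langle v_j,\eta\rangle|>\eps\}$. By Markov's inequality, with probability at least $1/2$ we have both $|\mathbf J|\le k/4$ and $|\gamma-\eta|\le2\eps\sqrt{2k/c}$. On this event,
\begin{equation}\label{eq:near}
\dist\big(P\gamma,\,W_0+\operatorname{span}\{u_j:j\in\mathbf J\}\big)\le\frac{2\eps}c\sqrt k+2\eps\sqrt{2k/c}\le\frac{\sqrt k}{60}.
\end{equation}
On the other hand, a standard Gaussian vector $Z$ of dimension $r\ge k/2$ satisfies, for $0<t\le1$,
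\[
\P(|Z|\le t\sqrt k)\le\ee^{k/2}\,\E\,\ee^{-|Z|^2/(2t^2)}\le\ee^{k/2}t^r\le(\ee t)^{k/2}.
\]
At most $2^k$ subspaces can occur in \eqref{eq:near}, each of dimension at most $k/2$, and $P\gamma$ is standard Gaussian in $W$. We conclude that $1/2\le(4\ee/60)^{k/2}$. This is false for every $k\ge1$.
\end{proof}

\subsection{Concluding the proof of Theorem \ref{thm:weights}}

We pass from approximating subspaces to invariant operators; for the related description of von Neumann dimension see \cite{Go}. Let $R_hv:=v*\delta_h$, so that $R_hR_g=R_{gh}$. Let $\mathcal M$ be the group von Neumann algebra, that is, the algebra of bounded operators on $\ell^2(G)$ which commute with all $R_h$. Recall that $\tau(B):=\langle B\delta_e,\delta_e\rangle$ is a faithful normal trace on $\mathcal M$. In particular $\tau(1-\bigwedge_jP_j)\le\sum_j\tau(1-P_j)$ for projections $P_j\in\mathcal M$.

Fix $c$, take $N$ from Lemma \ref{lem:width}, and let $M\ge N$. For $K$ and $V$ as in that lemma, let $Q$ be the orthogonal projection onto $V^\perp$ and put
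\[
B:=\frac1{|K|}\sum_{h\in K}R_h^*QR_h.
\]
Since $\sum_h\|(1-Q)\delta_h\|_2^2=\dim V$, we have
\begin{equation}\label{eq:B}
0\le B\le1,\qquad\langle B\delta_e,\delta_e\rangle\ge1-c,\qquad\langle Bw_n,w_n\rangle\le c^2
\end{equation}
for $N\le n\le M$. Also $\|R_g^*BR_g-B\|\le|gK\triangle K|/|K|$. Take a cluster point in the weak operator topology as $K$ runs through a F\o lner sequence, and then another as $M\to\infty$. We obtain $B\in\mathcal M$ satisfying \eqref{eq:B} for all $n\ge N$.

The spectral projection $P:=1_{[1/2,1]}(B)$ satisfies $P\le2B$ and $1-P\le2(1-B)$. Taking $c=2^{-j}$, we get projections $P_j\in\mathcal M$ with
\[
\tau(1-P_j)\le2^{1-j}\quad\text{and}\quad\limsup_{n\to\infty}\|P_jw_n\|_2^2\le2^{1-2j}.
\]
Let $Q_i:=\bigwedge_{j\ge i}P_j$. Then $\tau(1-Q_i)\to0$, and $\|Q_iw_n\|_2\to0$ as $n\to\infty$ for every $i$. Choose $s_i>0$ with $\sum_is_i(1+\sup_n\|Q_iw_n\|_2)<\infty$, and put
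\[
S:=\sum_is_iQ_i\in\mathcal M,\qquad a:=S\delta_e.
\]
Then $a*w_n=Sw_n\to0$ by dominated convergence.

It remains to see that $a$ is cyclic. The projection onto the kernel of $S$ lies below every $1-Q_i$, so it has trace $0$ and vanishes. Being self-adjoint and injective, $S$ has dense range. Thus the right translates $a*\delta_g=S\delta_g$ span a dense subspace. Self-adjointness also gives $a(g^{-1})=a(g)$. The unitary operator induced by $g\mapsto g^{-1}$ therefore carries the right translates of $a$ to its left translates, and $a$ is cyclic. \qed

\section{Deducing the corollaries from Theorems \ref{thm:main} and \ref{thm:weights}}

\subsection{Proof of Corollary \ref{cor:sets}}

Let $w_n:=b_n^{-1}1_{F_n}$. By assumption $\|w_n-\delta_g*w_n\|_2\to0$ for every $g$. Choose a probability vector $\pi$ on $G$ with full support such that
\[
\sum_g\pi(g)\sup_n\|w_n-\delta_g*w_n\|_2<\infty,
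\]
and let $a:=\delta_e-\pi$. Then $\|a*w_n\|_2\to0$ by dominated convergence. If $v\in\ell^2(G)$ is orthogonal to all left translates of $a$, then $v(k)=\sum_g\pi(g)v(kg)$ for every $k$. Applying this at a point where $|v|$ is maximal shows that $v$ is constant, hence $0$. So $a$ is cyclic and $p$ is macroscopic.

Now apply Theorem \ref{thm:main}. For (a), take $b_n=|F_n|^{1/2}$ and simulate white noise. For (b), take $b_n=|F_n|^{1/\alpha}$ and simulate i.i.d.\ copies of $Y$. For (c), take $b_n=|F_n|$ and simulate the field $\xi_g\equiv Y$. In the last two cases the bound $|gF_n\triangle F_n|\le2|F_n|$ suffices. \qed

\subsection{Proofs of Corollaries \ref{cor:fields} and \ref{cor:boxes}}

Let $\nabla_i$ be the difference operator on $\Z^d$ in the $i$-th direction.

\begin{lemma}\label{lem:finite}
Let $p$ be a gauge on $\Z^d$, and let $a\ne0$ be finitely supported. If $\sup\{p_n(M_au):\|u\|_\infty\le1\}\to0$, then $p$ is macroscopic.
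\end{lemma}

\begin{proof}
A nonzero trigonometric polynomial vanishes only on a null set, so $a$ is cyclic. Given $\delta>0$, choose a finitely supported $b$ with $\|b*a-\delta_0\|_2^2<\delta$. Let $u$ be obtained by truncating every coordinate of $M_b\gamma$ at level $R$, and put $\eta:=M_au$. For large $R$ we have $\E(\eta_0-\gamma_0)^2<\delta$. Since $u$ is bounded, $p_n(\eta)\to0$ uniformly.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fields}]
Suppose that $f$ exists, and denote the normalized sum by $\Phi_n(\varphi)$. If $\lambda n$ and $nt$ are integral, then $\Phi_n(\varphi((\cdot-t)/\lambda))$ has the law of $\lambda^\kappa\Phi_{\lambda n}(\varphi)$. This gives the required identity in law for rational $\lambda,t$ and $\varphi\in C_c^\infty$. The general case follows from the continuity of $\Phi$.

Conversely, let $\Phi$ be stationary and $\kappa$-self-similar. Fix a positive integer $r>2d+1-\kappa$. Let $\mathcal K_n$ be the set of smooth $\varphi$ supported in $[-n,n]^d$ with $\|\partial_1^r\varphi\|_\infty\le n$. This set is uniformly bounded, so
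\[
p_n(x):=n^{-\kappa}\sup_{\varphi\in\mathcal K_n}\Big|\sum_k\varphi(k/n)x_k\Big|
\]
defines a gauge. Summation by parts gives
\[
p_n(\nabla_1^ru)\le(2n^2+r+1)^d\,n^{1-r-\kappa}\|u\|_\infty.
\]
By Lemma \ref{lem:finite}, $p$ is macroscopic. Every $\varphi\in C_c^\infty$ belongs to $\mathcal K_n$ for large $n$. By Theorem \ref{thm:main}, it is thus enough to find one stationary field on $\Z^d$ with scaling limit $\Phi$.

Write $\widehat\psi(t)=\int\psi(y)\ee^{-it\cdot y}dy$. Let $\psi$ be a real Schwartz function such that $\widehat\psi$ is supported in $(-\pi,\pi)^d$ and equals $1$ near $0$. The field $\xi_k:=\Phi(\psi(\cdot-k))$ is stationary. By self-similarity, $n^{-\kappa}\sum_k\varphi(k/n)\xi_k$ has the law of $\Phi(\varphi_n)$, where $\varphi_n(y):=\sum_k\varphi(k/n)\psi(ny-k)$. Poisson summation gives
\[
\widehat\varphi_n(t)=\widehat\psi(t/n)\sum_{l\in\Z^d}\widehat\varphi(t+2\pi nl).
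\]
The term $l=0$ tends to $\widehat\varphi$ in the Schwartz topology. The sum of the other terms tends to $0$ in that topology, because $|t+2\pi nl|_\infty\ge\pi n|l|_\infty$ on the support of $\widehat\psi(\cdot/n)$. Hence $\Phi(\varphi_n)\to\Phi(\varphi)$ almost surely.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:boxes}]
The sum of $\nabla_1\cdots\nabla_du$ over a box is a signed sum of $2^d$ values of $u$. So Lemma \ref{lem:finite} applies and $p$ is macroscopic.

For the second assertion take $d=1$ and $b_n=n^\kappa$. Let $\xi$ be the two-sided stationary extension of $(Y(k+1)-Y(k))_{k\ge0}$. Its normalized partial sum process has the law of $t\mapsto Y([nt]/n)$. This converges to $Y$ in the $J_1$ topology for every path \cite[Section 12]{Bi}. Now apply Theorem \ref{thm:main}.
\end{proof}

\subsection{Sharpness}\label{sub:sharp}

\subsubsection*{The normalization}
For sparse sets the condition in Corollary \ref{cor:sets} can be exact. Let $F_n=\{1^2,\dots,n^2\}\subset\Z$. Under Lebesgue measure, $n^{-1/2}|\widehat{1_{F_n}}|$ converges in distribution to a law which is not concentrated at $0$ \cite{JV,Ma}. So $b_n^{-1}\widehat{1_{F_n}}\to0$ in measure only if $b_n/\sqrt n\to\infty$. By Theorem \ref{thm:weights} and Corollary \ref{cor:sets}, sums along the squares normalized by $b_n$ are macroscopic if and only if $b_n/\sqrt n\to\infty$.

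\subsubsection*{Amenability}
The implication from (a) to (b) in Theorem \ref{thm:main} fails for every countable non-amenable group. If $|F_n|\to\infty$, the averages over $F_n$ form a macroscopic gauge, with $\eta=\gamma$. Let $\xi_g\equiv\pm1$ be a single fair sign. Take $\Lambda_N=\{N\}\times K_N$, where the finite sets $K_N$ increase to the whole group. For a simulating function $f$, the sets $A_N=[S_{F_N}f>0]$ would satisfy $m(A_N)\to1/2$ and $m(T^gA_N\triangle A_N)\to0$ for all $g$. A Bernoulli shift of a non-amenable group has no such sets \cite{KT}.

\subsubsection*{Integrability}
The function in Corollary \ref{cor:sets}(a) may have to be non-integrable, even for Euclidean balls.

\begin{proposition}
Let $\Z^4$ act by translations on the fourth power of the group of dyadic integers, with Haar measure. Let $F_n=\{k\in\Z^4:|k|^2\le n\}$. If $f$ is integrable and the sequence $|F_n|^{-1/2}S_{F_n}f$ is tight, then $f=0$.
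\end{proposition}

\begin{proof}
Let $\Sigma_n:=F_n\setminus F_{n-1}$. As $|F_n|$ is of order $n^2$, the sequence $n^{-1}S_{\Sigma_n}f$ is tight. By Jacobi's four square theorem, $|\Sigma_{2^iq}|=24\sigma(q)$ for odd $q$ and $i\ge1$, where $\sigma$ is the sum of divisors. The ratio $\sigma(q)/q$ is unbounded on odd integers. So we can choose $n_j=2\cdot4^jq_j$, with $q_j$ odd, such that $|\Sigma_{n_j}|/n_j\to\infty$. The averages $|\Sigma_{n_j}|^{-1}S_{\Sigma_{n_j}}f$ then tend to $0$ in measure.

Comparing cardinalities shows that $\Sigma_{n_j}=2^j\Sigma_{2q_j}$. These sets shrink to $0$ in the dyadic topology. By the continuity of translations in $L^1$, the same averages tend to $f$.
\end{proof}

\section{Appendix}

Let $\gamma$ be a standard Gaussian vector in $\R^\ell$, and let $Q\subset\R^\ell$ be closed, convex and symmetric. We use the following known facts, in which $\Med$ denotes the median.
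\begin{itemize}
\item[(G1)] (Anderson \cite{An}.) $\P(\gamma-y\in Q)\le\P(\gamma\in Q)$ for all $y\in\R^\ell$.
\item[(G2)] (Lata\l a and Oleszkiewicz \cite{LO}.) If $Q$ contains the centered ball of radius $w$ and $\P(\gamma\in Q)\le1/2$, then $\P(\gamma\in sQ)\le(2s)^{w^2/4}$ for $0<s\le1/2$. Unbounded sets are covered by intersecting with large balls.
\item[(G3)] (See \cite{Le}.) If $F$ is $1$-Lipschitz, then for all $t>0$,
\[
\P(|F(\gamma)-\Med F(\gamma)|>t)\le2\ee^{-t^2/2}.
\]
\item[(G4)] (See \cite{DS}.) If $\Gamma$ is an $\ell\times k$ matrix with i.i.d.\ standard normal entries and $k\le\ell$, then $\P(\|\Gamma\|>3\sqrt\ell)\le\ee^{-\ell/2}$.
\end{itemize}

The last lemma says that adding a subspace of small dimension hardly brings a symmetric convex set closer to a Gaussian vector. Topological arguments are used in a similar spirit in \cite{Ve}.

\begin{lemma}\label{lem:BU}
Let $\beta\in(0,1)$ and $\beta'=\beta^2/(4\log(3/\beta))$. There is $\ell_0$ such that for $\ell\ge\ell_0$, every nonempty closed convex symmetric $C\subset\R^\ell$ and every subspace $V$ with $\dim V\le\beta'\ell$ satisfy
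\[
\Med\dist(\gamma,C)\le\Med\dist(\gamma,C+V)+8\beta\sqrt\ell.
\]
\end{lemma}

\begin{proof}
Let $F_1:=\dist(\cdot,C)$, $F_2:=\dist(\cdot,C+V)$ and $k:=\dim V+1$. Let $\Gamma$ be as in (G4). The unit sphere $S^{k-1}$ has a $\beta$-net with at most $(3/\beta)^k\le(3/\beta)\ee^{\beta^2\ell/4}$ points. For each unit vector $u$, the vector $\Gamma u$ is standard Gaussian. By (G3), (G4) and the union bound, for $\ell\ge\ell_0(\beta)$ there is a realization of $\Gamma$ such that $\|\Gamma\|\le3\sqrt\ell$ and $|F_i(\Gamma u)-\Med F_i(\gamma)|\le\beta\sqrt\ell$ for $i=1,2$ and all $u$ in the net. For this realization,
\begin{equation}\label{eq:net}
|F_i(\Gamma u)-\Med F_i(\gamma)|\le4\beta\sqrt\ell\qquad(u\in S^{k-1},\ i=1,2).
\end{equation}

The nearest point map $\eta$ onto $C$ is continuous and odd. Let $P_V$ be the orthogonal projection onto $V$. Then $u\mapsto P_V(\Gamma u-\eta(\Gamma u))$ is a continuous odd map from $S^{k-1}$ to a space of dimension $k-1$. By the Borsuk--Ulam theorem it vanishes at some $u$. Put $z:=\Gamma u$. As $z-\eta(z)$ is orthogonal to $V$,
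\[
\langle z-\eta(z),\,c+v-\eta(z)\rangle\le0\quad\text{for all }c\in C,\ v\in V.
\]
So $\eta(z)$ is also the point of $C+V$ nearest to $z$, and $F_1(z)=F_2(z)$. The lemma now follows from \eqref{eq:net}.
\end{proof}

\end{document}
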